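\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\grad}{\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\argmin}{\operatornamewithlimits{argmin}}
\def\epsilon{\varepsilon}

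\begin{document}
\title[Wasserstein gradient flow of the perimeter]{A monotonicity formula for the Wasserstein gradient flow of the perimeter and applications to the long-time behavior of Hele-Shaw drops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A drop driven by surface tension in a Hele-Shaw cell evolves by the Wasserstein gradient flow of the perimeter. Weak solutions exist for all time, but their asymptotic behavior away from a ball has remained open. We show that the second moment is a second Lyapunov functional for this flow, both for classical solutions and at every step of the JKO scheme. We then apply this to arbitrary limits of the scheme, in any dimension and for any bounded initial set of finite perimeter. No mass escapes to infinity, and every limit point as $t\to+\infty$ is a disjoint union of balls with finite total surface area. In a harmonic trap, every solution converges to a single ball at a sharp exponential rate that does not depend on the surface tension.
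\end{abstract}

\maketitle

\section{Introduction}

When a drop of viscous liquid is held between two nearby plates, or inside a porous medium, its velocity obeys Darcy's law, and surface tension acts through the pressure at its edge. If $E(t)\subset\Rd$ is the region occupied by the liquid, the resulting \emph{one-phase Hele-Shaw problem} is
\begin{align}\label{HS}
\begin{cases}
v=-\grad p-\kappa x,\quad \dv v=0 &\text{ in } E(t),\\
p=\sigma H,\quad \text{normal velocity}=v\cdot\nu &\text{ on }\partial E(t).
\end{cases}
\end{align}
Here $\nu$ is the outer normal, $H$ is the sum of the principal curvatures, and $\sigma>0$ is the surface tension. The case $\kappa=0$ describes a \emph{free} drop, and $\kappa>0$ describes a drop in a harmonic trap. Otto \cite{Otto} observed that problems of this type are gradient flows in the Wasserstein metric. The energy of (\ref{HS}) is
\[ \En(E)=\sigma P(E)+\frac{\kappa}{2}M(E),\qquad M(E):=\int_E|x|^2dx, \]
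where $P$ denotes the perimeter.

Classical solutions of the free problem exist for short times, and those starting near a ball exist globally and converge to it \cite{EscherSimonett,Prokert}. Related stability results hold for bubbles and two-phase flows (cf. \cite{Chen,ConstantinPugh,Gancedo}). Farther from equilibrium, computations indicate that a drop can pinch off \cite{Almgren}, so one must turn to weak solutions. Building on Otto's work, Chambolle and Laux \cite{ChambolleLaux} constructed global weak solutions as limits of the \emph{discrete gradient flow}, or \emph{JKO scheme}. It is natural to expect that these relax to a collection of round droplets. To the best of our knowledge, this has not been shown in any dimension, nor has it been shown that mass cannot drift off to infinity.

In contrast, there has been much recent progress on two other gradient flows of the perimeter: volume preserving mean curvature flow and the two-phase Mullins-Sekerka flow on a torus. Julin and Niinikoski \cite{JN} proved that weak solutions of the former approach unions of equal balls in dimensions two and three, up to translations of the components. Exponential convergence for both flows was later obtained in the plane \cite{JMPS} and, under further conditions, in three dimensions \cite{JMOS,MS3D}. These works rest on quantitative forms of Alexandrov's theorem, which apply when $H$ is close to a single constant. The one-phase problem has no such constant. Droplets that do not touch do not interact, so equilibria may contain any number of balls, of unrelated sizes and at arbitrary distances (Example \ref{stationary}). Moreover, the standard estimate for the scheme only gives $M(E(t))=O(t)$ for a free drop, which is too weak for compactness.

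The goal of the present work is to describe the long-time behavior of (\ref{HS}) for general data. Our main tool is a monotonicity formula. Let $w$ be the \emph{torsion function} of $E$, so that $-\Delta w=1$ in $E$ and $w=0$ on $\partial E$, and set
\[ \T(E):=\int_Ew,\qquad \D(E):=\int_E\Delta\sqrt{|\grad w|^2+2w/d}. \]
Classical solutions of (\ref{HS}) then satisfy
\begin{align}\label{formula}
\frac{d}{dt}M(E(t))=-2d\sigma\,\D(E(t))-2\kappa\left[M(E(t))-d^2\T(E(t))\right],
\end{align}
and both terms on the right hand side are nonpositive. We show that the corresponding inequality holds for each step of the JKO scheme, with no error term (Theorem \ref{onestep}). Let $B^*$ be the centered ball with the volume of the initial set $E_0$. For every $d\geq2$, every bounded $E_0$ of finite perimeter, and every limit $E(t)$ of the scheme, we deduce the following:
\begin{enumerate}[(i)]
\item \emph{confinement}: $M(E(t))\leq M(E_0)$ for all $t\geq0$ (Corollary \ref{confinement});
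\item \emph{trapped drops}: $W_2^2(E(t),B^*)\leq e^{-2\kappa t}\left(M(E_0)-M(B^*)\right)$, with equality when $E_0$ is a ball (Theorem \ref{trap});
\item \emph{free drops}: the orbit is relatively compact in $L^1(\Rd)$, and each of its limit points as $t\to+\infty$ is a disjoint union of balls with total surface area at most $P(E_0)$ (Theorem \ref{free}).
\end{enumerate}
We do not assume that the perimeters converge as the time step vanishes. The rate in (ii) is the one that displacement convexity provides when $\sigma=0$ (cf. \cite{AKY}), although $\En$ has no such convexity when $\sigma>0$.

Our argument draws on several earlier ideas. The function $|\grad w|^2+2w/d$ is due to Weinberger \cite{Weinberger}, and the link between torsion and mean curvature goes back to Reilly \cite{Reilly}. Torsion has been used to detect bubbling into equal balls in \cite{BNST,Poggesi}. For smooth domains, the subharmonicity of the \emph{square root} of Weinberger's function and the formula for its normal derivative appear in \cite[Theorem 8]{Minkowski}, where they serve to study a different flow. We reprove these facts for the possibly singular sets produced by the scheme. Craig, Kim, and Yao \cite{CKY} combined the second moment with a bound on the torsion function in their study of planar congested aggregation. Finally, our one-step estimate is in the spirit of the flow interchange method of Matthes, McCann, and Savar\'e \cite{MMS}. The new elements are formula (\ref{formula}), its discrete counterpart, a rigidity result that allows infinitely many balls of different radii, and the consequences (i)--(iii).

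The paper proceeds as follows. In section \ref{section2}, we define the gradient flow and its time discretization and give two examples that show our results are sharp. In section \ref{section3}, we prove the monotonicity formula. In section \ref{section4}, we apply it to trapped and free drops. The appendix contains the regularity theory for one step of the scheme.

Some questions remain for future work. First, for a free drop, we identify all limit points but we do \emph{not} prove that there is only one. Our estimates leave room for a slow drift of the radii and centers. Second, we do not know whether the perimeter of the drop converges to that of its limit points, since droplets of negligible volume could carry surface area. Third, our proof uses that both the surface tension and the trap are isotropic, and it would be interesting to remove this restriction.

\section{Wasserstein gradient flow of the perimeter}\label{section2}

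\subsection{Wasserstein metric and second moment}

Fix $V>0$, and let $\X$ be the collection of measurable sets $E\subset\Rd$ with $|E|=V$ and $M(E)<+\infty$, identified up to null sets. For $E,F\in\X$, we write $W_2(E,F)$ for the quadratic Wasserstein distance between $1_Edx$ and $1_Fdx$. By Brenier's theorem \cite{Villani}, there is a convex function $u$ so that $\bt=\grad u$ pushes $1_Edx$ forward to $1_Fdx$ and
\[ W_2^2(E,F)=\int_E|\bt(x)-x|^2dx . \]
If $F$ is bounded, we may take $u$ to be Lipschitz on $\Rd$. Expanding the square,
\begin{align}\label{expand}
M(F)=M(E)+W_2^2(E,F)+2\int_Ex\cdot(\bt-x)\,dx .
\end{align}

Incompressibility enters our estimates through the following well-known inequality.

\begin{lemma}[divergence of the optimal map]\label{divlemma}
Suppose $E,F\in\X$, with $E$ open and bounded. Then $\int_E\grad w\cdot(\bt-x)\leq0$ for every nonnegative $w\in H^1_0(E)$.
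\end{lemma}

\begin{proof}
The pointwise Hessian of $u$ has determinant one a.e. in $E$ \cite[Theorem 4.4]{McCann}, so its trace is at least $d$. The singular part of $\Delta u$ is nonnegative, hence $\dv(\bt-x)\geq0$ in the sense of distributions on $E$. Since $\bt\in L^2(E)$, the result follows by approximating $w$ with nonnegative test functions.
\end{proof}

Let $B^*\in\X$ be the ball centered at the origin, let $R$ be its radius, and define the \emph{excess moment} $\M(E):=M(E)-M(B^*)$.

\begin{lemma}[excess moment controls distance]\label{excess}
For all $E\in\X$,
\[ W_2^2(E,B^*)\leq\M(E)\qquad\text{and}\qquad|E\triangle B^*|^2\leq\frac{4dV}{R^2}\M(E). \]
\end{lemma}

\begin{proof}
The first inequality follows from (\ref{expand}) and Lemma \ref{divlemma}, applied to the map from $B^*$ to $E$ and to $w=R^2-|x|^2$. For the second, let $m=|B^*\setminus E|=|E\triangle B^*|/2$. The set $\{x\in B^*:R^2-|x|^2\leq s\}$ has measure at most $dVs/(2R^2)$. Therefore,
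\[ \M(E)=\int_{E\triangle B^*}\left|R^2-|x|^2\right|\geq\int_0^\infty\left(m-\frac{dVs}{2R^2}\right)^+ds=\frac{R^2m^2}{dV}. \qedhere\]
\end{proof}

We say that sets converge in $L^1$ if their characteristic functions do. The functionals $P$, $M$, and $W_2$ are lower semicontinuous for this convergence, and
\[ \K=\K(P_0,M_0):=\{E\in\X:P(E)\leq P_0,\ M(E)\leq M_0\} \]
is compact in $L^1$. In particular,
\begin{align}\label{unifcont}
|E\triangle F|\to0\ \text{ as }\ W_2(E,F)\to0,\ \text{ uniformly for }E,F\in\K .
\end{align}

Let $\B=\B(P_0,M_0)$ consist of those sets in $\K$ that are unions of at most countably many disjoint open balls $B_i$ with $\sum_iP(B_i)\leq P_0$. (The last condition is essential, since any open set can be filled by disjoint balls up to a null set.) The set $\B$ is also compact in $L^1$. Indeed, if we list the balls by decreasing radius, the $N$th radius is at most $CN^{-1/d}$, so the later balls have total volume at most $CP_0N^{-1/d}$. The center $a_i$ of $B_i$ satisfies $|a_i|^2|B_i|\leq M_0$, and a diagonal argument applies.

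\subsection{Gradient flow and discrete gradient flow}

\begin{definition}[discrete gradient flow]
For $\tau>0$ and $F\in\X$, let
\[ J_\tau F:=\argmin_{E\in\X}\left\{\frac{1}{2\tau}W_2^2(E,F)+\En(E)\right\}. \]
A \emph{discrete gradient flow} with initial data $E_0$ is any sequence with $E^0_\tau=E_0$ and $E^n_\tau\in J_\tau E^{n-1}_\tau$. We write $E_\tau(t):=E_\tau^{\lfloor t/\tau\rfloor}$.
\end{definition}

The set $J_\tau F$ is nonempty by the direct method. Comparing $E^n_\tau$ with $E^{n-1}_\tau$ and summing gives
\begin{align}\label{basic}
\En(E^n_\tau)\leq\En(E_0),\qquad W_2^2(E_\tau(s),E_\tau(t))\leq2\En(E_0)(|t-s|+\tau).
\end{align}

\begin{definition}[gradient flow]\label{flowdef}
A curve $E:[0,+\infty)\to\X$ is a \emph{gradient flow} with initial data $E_0$ if there are discrete gradient flows with time steps $\tau_j\to0$ so that $E_{\tau_j}(t)\to E(t)$ in $L^1$ for every $t\geq0$.
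\end{definition}

Such curves are often called \emph{flat flows}. They exist whenever $\En(E_0)<+\infty$, by (\ref{unifcont}), (\ref{basic}), and the Arzel\`a--Ascoli argument of \cite[Proposition 3.3.1]{AGS}. For $\kappa=0$, they are the curves shown in \cite{ChambolleLaux} to solve (\ref{HS}) in a weak sense. They are not known to be unique, and our results apply to all of them.

\subsection{Regular drops and their torsion functions}

The scheme produces sets that are smooth away from a small singular set.

\begin{definition}[regular drop]\label{regdef}
A bounded open set $E\in\X$ is a \emph{regular drop} if $\partial E$ is the disjoint union of sets $\Gamma$ and $\Sigma$ with the following properties:
\begin{enumerate}[(i)]
\item near each point of $\Gamma$, $E$ is the subgraph of a $C^{2,\alpha}$ function for some $\alpha>0$, and $H$ is bounded on $\Gamma$;
\item $\Sigma$ is compact, is empty if $d\leq7$, and has Hausdorff dimension at most $d-8$ otherwise;
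\item $\Hd(\Gamma\cap B_r(x))\leq Cr^{d-1}$ for all $x\in\Rd$ and $r>0$.
\end{enumerate}
\end{definition}

Note that $P(E)=\Hd(\Gamma)$ and that $E$ need not be connected.

\begin{proposition}[Euler-Lagrange equation]\label{EL}
Suppose $F\in\X$ is bounded and $E\in J_\tau F$. Then $E$ is a regular drop, up to a null set. If $\bt$ is the optimal map from $E$ to $F$, there is a bounded, locally Lipschitz function $p$ on $E\cup\Gamma$, with bounded gradient, so that
\[ \bt-x=\tau(\grad p+\kappa x)\ \text{ a.e. in }E,\qquad p=\sigma H\ \text{ on }\Gamma . \]
\end{proposition}

\noindent The proof is given in the appendix.

To integrate by parts on a regular drop, we use the following cutoff functions. When $\Sigma=\emptyset$, one simply takes $\eta_k\equiv1$.

\begin{lemma}[cutoff functions]\label{cutoff}
Let $E$ be a regular drop. There are Lipschitz functions $\eta_k:\Rd\to[0,1]$, vanishing near $\Sigma$, so that $\eta_k\to1$ on $\Rd\setminus\Sigma$, $\|\grad\eta_k\|_{L^4(E)}\to0$, and $\int_\Gamma|\grad^\Gamma\eta_k|\to0$.

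Furthermore, suppose $f\in C^1(E\cup\Gamma)\cap L^2(E)$ vanishes on $\Gamma$ and $\grad f\in L^1(E)$. Then the extension of $f$ by zero belongs to $W^{1,1}(\Rd)$ and has gradient $1_E\grad f$.
\end{lemma}

\begin{proof}
Cover $\Sigma$ by finitely many balls $B_{r_i}(x_i)$ with $x_i\in\Sigma$, $r_i<1/k$, and $\sum_ir_i^{d-4}<1/k$. Let $\eta_k(x)=\min_i\min\{1,(|x-x_i|/r_i-1)^+\}$. Then $\int|\grad\eta_k|^4\leq C\sum_ir_i^{d-4}$ and $\int_\Gamma|\grad^\Gamma\eta_k|\leq C\sum_ir_i^{d-2}$. For the last statement, the extension of $\eta_kf$ is Lipschitz, and $\|f\grad\eta_k\|_{L^1(E)}\to0$.
\end{proof}

The \emph{torsion function} of a regular drop $E$ is the solution $w\in H^1_0(E)$ of $-\Delta w=1$. It is smooth and positive in $E$. By the Schauder estimates and Hopf's lemma \cite{GT}, $w\in C^2(E\cup\Gamma)$ and $q:=-\partial_\nu w=|\grad w|>0$ on $\Gamma$. Talenti's comparison theorem \cite{Talenti} gives a uniform bound on $w$, together with Saint-Venant's inequality:
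\begin{align}\label{SV}
\|w\|_\infty\leq\frac{R^2}{2d},\qquad\T(E):=\int_Ew=\int_E|\grad w|^2\leq\T(B^*)=\frac{M(B^*)}{d^2}.
\end{align}
We associate to $w$ the three functions
\begin{align}\label{bQA}
b:=x+d\,\grad w,\qquad Q:=\sqrt{|\grad w|^2+\tfrac2dw},\qquad A:=D^2w+\tfrac1dI .
\end{align}
On a ball $B_r(a)$, we have $b=a$, $Q=r/d$, and $A=0$. Thus one may think of $b(x)$ and $dQ(x)$ as the center and radius of the droplet seen from $x$. In general, $Q>0$ on $E\cup\Gamma$, the matrix $A$ is symmetric and trace free, and
\begin{align}\label{derivs}
Db=dA,\qquad\dv b=0,\qquad\grad Q=\frac{A\grad w}{Q},\qquad|x-b|^2+2dw=d^2Q^2 .
\end{align}

\subsection{Main assumptions and examples}

We work under the following hypothesis for the rest of the paper.

\begin{assumption}[parameters and initial data]\label{main}
Suppose $d\geq2$, $\sigma>0$, $\kappa\geq0$, and $E_0$ is a bounded set of finite perimeter with $V=|E_0|>0$.
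\end{assumption}

By Proposition \ref{EL} and induction, $E^n_\tau$ is then a regular drop for all $n\geq1$.

\begin{example}[a trapped ball]\label{ballex}
Let $F=B^*+a$. If $E\in\X$ has barycenter $c$, then
\[ P(E)\geq P(B^*),\qquad M(E)\geq M(B^*)+V|c|^2,\qquad W_2^2(E,F)\geq V|c-a|^2, \]
with equality throughout if and only if $E=B^*+c$. Minimizing in $c$ shows that the only element of $J_\tau F$ is $B^*+a/(1+\kappa\tau)$. Hence the gradient flow starting from $F$ is $E(t)=B^*+e^{-\kappa t}a$.
\end{example}

\begin{example}[stationary unions of balls]\label{stationary}
Let $\kappa=0$, and let $F$ be a finite union of balls $B_{r_i}(a_i)$ with disjoint closures. We claim that $J_\tau F=\{F\}$ for small $\tau$, so that $F$ is stationary. Choose $\delta>0$ so that the balls $U_i^s:=B_{r_i+s}(a_i)$ are disjoint for $s\leq2\delta$. Given $E\in\X$, write $W=W_2(E,F)$. At most $W^2/\delta^2$ of the mass is transported a distance $\delta$ or more, so
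\[ |E\cap U_i^\delta|\geq|B_{r_i}|-W^2/\delta^2,\qquad|E\setminus\textstyle\bigcup_iU_i^\delta|\leq W^2/\delta^2 . \]
By the coarea formula, $\sum_i\Hd(E\cap\partial U_i^s)\leq W^2/\delta^3$ for a set of $s\in(\delta,2\delta)$ of positive measure. For almost every such $s$, the isoperimetric inequality gives
\[ P(E)\geq\sum_iP(E\cap U_i^s)-W^2/\delta^3\geq P(F)-C_FW^2 . \]
The claim follows for $2\tau\sigma C_F<1$.
\end{example}

\section{Monotonicity of the second moment}\label{section3}

We first show that, on a regular drop, the mean curvature has a nonnegative pairing with the divergence free field $b$. We then test the Euler-Lagrange equation with $b$.

\subsection{Estimates for the torsion function}

For smooth domains, the pointwise computations in the next proof are those of \cite[Theorem 8]{Minkowski}.

\begin{proposition}[curvature identity]\label{identity}
Let $E$ be a regular drop. Then $\Delta Q\geq0$, the integral $\D(E):=\int_E\Delta Q$ is finite, $q\in L^1(\Gamma)$, and
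\begin{align}
\int_\Gamma H\,b\cdot\nu&=d\,\D(E),\label{id1}\\
\int_E\frac{|A|^2}{Q}&\leq d\,\D(E),\label{id2}\\
(1-\theta)\int_E\frac1Q&\leq P(E)+\frac{d}{4\theta}\D(E)\qquad\text{for all }\theta\in(0,1).\label{id3}
\end{align}
\end{proposition}

\begin{proof}
Since $\Delta w=-1$, we have $\frac12\Delta(Q^2)=|D^2w|^2-\frac1d=|A|^2$. A symmetric, trace free matrix satisfies $|A\xi|^2\leq\frac{d-1}{d}|A|^2|\xi|^2$. As $|\grad w|\leq Q$, (\ref{derivs}) gives $|\grad Q|^2\leq\frac{d-1}{d}|A|^2$. Therefore,
\begin{align}\label{kato}
Q\Delta Q=|A|^2-|\grad Q|^2\geq\frac1d|A|^2\geq\frac{1}{d-1}|\grad Q|^2 .
\end{align}
This proves $\Delta Q\geq0$ and (\ref{id2}). It also shows that $\Delta Q$ extends continuously to $\Gamma$.

On $\Gamma$, we have $Q=q$, $\grad w=-q\nu$, and $-1=\Delta w=\nu\cdot D^2w\,\nu-Hq$. Hence
\begin{align}\label{normal}
\partial_\nu Q=-\nu\cdot A\nu=\frac{d-1}{d}-Hq\qquad\text{on }\Gamma .
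\end{align}

Let $\eta_k$ be as in Lemma \ref{cutoff}. The divergence theorem for $\eta_k\grad w$ gives
\[ \int_\Gamma\eta_kq=\int_E\eta_k-\int_E\grad\eta_k\cdot\grad w\to V, \]
so $q\in L^1(\Gamma)$ by Fatou's lemma. Next, set $I_k:=\int_E\eta_k^2\Delta Q$, which is finite. By (\ref{normal}) and the divergence theorem for $\eta_k^2\grad Q$,
\[ I_k+2\int_E\eta_k\grad\eta_k\cdot\grad Q=\int_\Gamma\eta_k^2\left(\frac{d-1}{d}-Hq\right). \]
The right hand side converges, because $H$ is bounded. By (\ref{kato}),
\[ \left|\int_E\eta_k\grad\eta_k\cdot\grad Q\right|^2\leq(d-1)I_k\int_EQ|\grad\eta_k|^2\leq(d-1)I_k\|Q\|_{L^2(E)}\|\grad\eta_k\|^2_{L^4(E)} . \]
Since $Q\in L^2(E)$, it follows that $I_k$ is bounded and that this term tends to zero. Thus $\Delta Q\in L^1(E)$ by Fatou's lemma, and dominated convergence gives
\[ \D(E)=\frac{d-1}{d}P(E)-\int_\Gamma Hq . \]
The tangential divergence theorem for $\eta_kx$ yields, in the limit, Minkowski's identity $\int_\Gamma H\,x\cdot\nu=(d-1)P(E)$. Since $b\cdot\nu=x\cdot\nu-dq$, we obtain (\ref{id1}).

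Finally, let $X=-\grad w/Q$. Then $|X|\leq1$, $X=\nu$ on $\Gamma$, and
\[ \dv X=\frac1Q+\frac{\grad w\cdot A\grad w}{Q^3}\geq\frac{1-|A|}{Q}\geq\frac{1-\theta}{Q}-\frac{|A|^2}{4\theta Q}. \]
We also have $\int_E\eta_k\dv X=\int_\Gamma\eta_k-\int_E\grad\eta_k\cdot X\to P(E)$. Combining this with (\ref{id2}) and Fatou's lemma proves (\ref{id3}).
\end{proof}

\subsection{One-step estimates}

We now come to the main estimate of the paper.

\begin{theorem}[discrete monotonicity formula]\label{onestep}
Suppose $F\in\X$ is bounded, $\tau>0$, and $E\in J_\tau F$. Then
\[ M(E)+W_2^2(E,F)+2d\sigma\tau\,\D(E)+2\kappa\tau\left[M(E)-d^2\T(E)\right]\leq M(F). \]
In particular,
\begin{align}\label{onestep2}
(1+2\kappa\tau)\M(E)+2d\sigma\tau\,\D(E)\leq\M(F).
\end{align}
\end{theorem}

\begin{proof}
Let $\bt$ and $p$ be as in Proposition \ref{EL}. Writing $x=b-d\,\grad w$ and applying Lemma \ref{divlemma},
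\[ \int_Ex\cdot(\bt-x)\geq\int_Eb\cdot(\bt-x)=\tau\int_Eb\cdot\grad p+\kappa\tau\int_Eb\cdot x . \]
Since $\int_E\grad w\cdot x=-d\,\T(E)$, the last integral equals $M(E)-d^2\T(E)$. Since $\dv b=0$ and $p=\sigma H$ on $\Gamma$,
\[ \int_E\eta_k\,b\cdot\grad p=\sigma\int_\Gamma\eta_kH\,b\cdot\nu-\int_Ep\,b\cdot\grad\eta_k . \]
Here $p$ and $\grad p$ are bounded, $b\in L^2(E)$, and $b\cdot\nu\in L^1(\Gamma)$. We may therefore send $k\to+\infty$ and use (\ref{id1}) to find $\int_Eb\cdot\grad p=d\sigma\D(E)$. Substituting into (\ref{expand}) gives the first inequality. The second follows because $M(E)-d^2\T(E)\geq\M(E)$, by (\ref{SV}).
\end{proof}

\begin{remark}[classical solutions]
The same computation proves (\ref{formula}). For a smooth solution of (\ref{HS}), $\dv v=0$ implies $\int_E\grad w\cdot v=0$. Hence
\[ \frac{d}{dt}M(E)=2\int_Ex\cdot v=2\int_Eb\cdot v=-2\sigma\int_{\partial E}H\,b\cdot\nu-2\kappa\int_Eb\cdot x . \]
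\end{remark}

\subsection{Properties of the gradient flow}

Iterating the one-step estimate gives bounds that are uniform in both $n$ and $\tau$.

\begin{corollary}[confinement]\label{confinement}
Suppose assumption \ref{main} holds. Along any discrete gradient flow, $M(E^n_\tau)$ is nonincreasing in $n$, and
\begin{align}\label{nstep}
\M(E^n_\tau)\leq(1+2\kappa\tau)^{-n}\M(E_0),\qquad\sum_{n=1}^\infty\tau\D(E^n_\tau)\leq\frac{\M(E_0)}{2d\sigma}.
\end{align}
Any gradient flow satisfies $\M(E(t))\leq e^{-2\kappa t}\M(E_0)$ for all $t\geq0$.
\end{corollary}

\begin{proof}
Since $\M\geq0$ and $\D\geq0$, the discrete statements follow by iterating and summing (\ref{onestep2}). The last statement follows from the lower semicontinuity of $M$.
\end{proof}

\section{Application: long-time behavior of trapped and free drops}\label{section4}

\subsection{Exponential convergence and stability of the ball}

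\begin{theorem}[sharp rate of convergence]\label{trap}
Suppose assumption \ref{main} holds. Every gradient flow satisfies, for all $t\geq0$,
\[ W_2^2(E(t),B^*)\leq e^{-2\kappa t}\M(E_0),\qquad|E(t)\triangle B^*|^2\leq\frac{4dV}{R^2}e^{-2\kappa t}\M(E_0). \]
The first inequality is an equality whenever $E_0$ is a ball.
\end{theorem}

\begin{proof}
Combine Corollary \ref{confinement} and Lemma \ref{excess}. If $E_0=B^*+a$, then by Example \ref{ballex} both sides of the first inequality equal $e^{-2\kappa t}V|a|^2$.
\end{proof}

For $\kappa>0$, this shows that every solution converges to $B^*$. For $\kappa=0$, it shows that the ball is stable under perturbations that are small only in second moment. Neither bound involves $\sigma$ or the perimeter of $E_0$.

\subsection{Rigidity of drops with small dissipation}

To treat free drops, we must identify the limits of sets on which $\D$ is small. Since the radii may differ, we cannot appeal to Alexandrov's theorem. Instead, we show that the center and radius in (\ref{bQA}) become locally constant.

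\begin{proposition}[rigidity]\label{rigidity}
Suppose $E_j\in\K(P_0,M_0)$ are regular drops, $\D(E_j)\to0$, and $E_j\to E$ in $L^1$. Then $E\in\B(P_0,M_0)$.
\end{proposition}

\begin{proof}
Let $w_j$, $b_j$, $Q_j$, and $A_j$ be associated to $E_j$, with $w_j$ extended by zero. Throughout, we pass to subsequences without relabeling. By (\ref{SV}), $w_j$ is bounded in $H^1(\Rd)\cap L^\infty(\Rd)$, and $\int_{E_j}Q_j^2$ is bounded. We may assume that $w_j\to w$ weakly in $H^1$ and a.e., and that $1_{E_j}\to1_E$ a.e. Proposition \ref{identity} gives
\begin{align}\label{small}
\int_{E_j}|A_j|\leq\left(d\,\D(E_j)\int_{E_j}Q_j\right)^{1/2}\to0,\qquad\limsup_{j\to\infty}\int_{E_j}\frac{1}{Q_j}\leq P_0 .
\end{align}

\emph{Step 1: $E=\{w>0\}$ up to a null set.} Clearly $w=0$ a.e. outside $E$. For $\epsilon>0$, let $S_j=E_j\cap\{w_j\leq\epsilon\}$. Testing the equation for $w_j$ with $\min\{w_j,\epsilon\}$ gives $\int_{S_j}|\grad w_j|^2\leq\epsilon V$, so $\int_{S_j}Q_j^2\leq2\epsilon V$. By H\"older's inequality and (\ref{small}),
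\[ |S_j|\leq\left(\int_{S_j}Q_j^2\right)^{1/3}\left(\int_{S_j}\frac{1}{Q_j}\right)^{2/3}\leq C\epsilon^{1/3}. \]
Fatou's lemma gives $|E\cap\{w=0\}|\leq C\epsilon^{1/3}$, and $\epsilon$ is arbitrary.

\emph{Step 2: convergence of the gradients.} By Lemma \ref{cutoff}, $w_j\grad w_j\in W^{1,1}(\Rd)$. Its derivative is $\grad w_j\otimes\grad w_j+w_j(A_j-I/d)$ on $E_j$, which is bounded in $L^1$. Thus $w_j\grad w_j=\grad(w_j^2/2)$ converges in $L^1_{\rm loc}$ and a.e., necessarily to $w\grad w$. By Step 1, $\grad w_j\to\grad w$ a.e. in $E$. Define $b$ and $Q$ from $w$ by the formulas in (\ref{bQA}). Then
\[ Z_j:=(b_j,Q_j)\to Z:=(b,Q)\qquad\text{a.e. in }E . \]

\emph{Step 3: a product rule.} We claim that, for every bounded Borel function $\chi$ on $\R^{d+1}$,
\begin{align}\label{product}
\grad\left(\chi(Z)w\right)=\chi(Z)\grad w\qquad\text{in the sense of distributions on }\Rd .
\end{align}
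First, suppose $\chi\in C^1_c$. By (\ref{derivs}), $|DZ_j|\leq(d+1)|A_j|$. Extending all functions by zero outside $E_j$, Lemma \ref{cutoff} and (\ref{small}) give
\[ \left\|\grad\left(\chi(Z_j)w_j\right)-\chi(Z_j)\grad w_j\right\|_{L^1(\Rd)}\leq C\int_{E_j}|A_j|\to0 . \]
The functions $\chi(Z_j)w_j$ and $\chi(Z_j)\grad w_j$ are bounded in $L^2$ and converge a.e. to $\chi(Z)w$ and $\chi(Z)\grad w$. This proves (\ref{product}) for $\chi\in C^1_c$. The identity is preserved under bounded pointwise limits of $\chi$, so it extends to all bounded Borel functions.

\emph{Step 4: identification of the balls.} Fix an integer $N\geq0$, let $\chi_N$ be the characteristic function of $\{z:N\leq|z|<N+1\}$, and set $f_N=\chi_N(Z)w$. By (\ref{product}) and $|\grad w|\leq Q$, we have $|\grad f_N|\leq N+1$, so we may take $f_N$ to be Lipschitz. Applying (\ref{product}) to $\chi(z)=z^i\chi_N(z)$ shows that each $Z^if_N$ is also Lipschitz, with gradient $Z^i\grad f_N$. On the open set $\{f_N>0\}$, the quotient $Z^i=(Z^if_N)/f_N$ is therefore locally Lipschitz and has zero gradient.

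Consequently, on each connected component $U$ of $\{f_N>0\}$, $Z$ equals a constant $(a,r/d)$. The last identity in (\ref{derivs}) then gives
\[ f_N(x)=\frac{r^2-|x-a|^2}{2d}\qquad\text{for }x\in U . \]
Hence $U\subset B_r(a)$. Since $f_N$ vanishes on $\partial U$, we also have $\partial U\subset\partial B_r(a)$, so $U=B_r(a)$.

The open sets $\{f_N>0\}$ are pairwise disjoint, and by Step 1 their union is $E$, up to a null set. Thus $E$ is a disjoint union of balls $B_i=B_{r_i}(a_i)$, and $Q=r_i/d$ on $B_i$. By Fatou's lemma and (\ref{small}),
\[ \sum_iP(B_i)=\sum_i\frac{d|B_i|}{r_i}=\int_E\frac1Q\leq P_0 . \]
Since $\K$ is closed, $E\in\B$.
\end{proof}

\subsection{Relaxation of free drops}

We write $\dist(E,\B):=\min_{\Omega\in\B}|E\triangle\Omega|$.

\begin{theorem}[relaxation to unions of balls]\label{free}
Suppose assumption \ref{main} holds with $\kappa=0$. Fix $P_0\geq P(E_0)$ and $M_0\geq M(E_0)$, and let $\B=\B(P_0,M_0)$. Every gradient flow has the following properties.
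\begin{enumerate}[(i)]
\item The orbit $\{E(t):t\geq0\}$ is relatively compact in $L^1(\Rd)$.
\item For each $\epsilon>0$, there is $C_\epsilon$, depending only on $\epsilon$, $d$, $V$, $P_0$, and $M_0$, so that
\[ \left|\{t\geq0:\dist(E(t),\B)>\epsilon\}\right|\leq C_\epsilon/\sigma . \]
\item $\lim_{t\to+\infty}\dist(E(t),\B)=0$.
\end{enumerate}
In particular, every sequence of times tending to infinity has a subsequence along which $E(t)$ converges in $L^1$ to an at most countable union of disjoint balls. This union has the same volume and barycenter as $E_0$, and the total surface area of the balls is at most $P(E_0)$.
\end{theorem}

\begin{proof}
By (\ref{basic}) and Corollary \ref{confinement}, every $E^n_\tau$ belongs to the compact set $\K=\K(P_0,M_0)$. Hence so does every $E(t)$, which proves (i).

By Proposition \ref{rigidity} and the compactness of $\K$, there is $\delta=\delta(\epsilon,d,V,P_0,M_0)>0$ so that every regular drop $G\in\K$ with $\dist(G,\B)>\epsilon$ satisfies $\D(G)\geq\delta$. The second inequality in (\ref{nstep}) then implies
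\[ \left|\{t\geq0:\dist(E_\tau(t),\B)>\epsilon\}\right|\leq\tau+\frac{M_0}{2d\sigma\delta}. \]
If $\dist(E(t),\B)>\epsilon$, then $\dist(E_{\tau_j}(t),\B)>\epsilon$ for all large $j$. Thus (ii) follows from Fatou's lemma.

Passing to the limit in (\ref{basic}) gives $W_2^2(E(s),E(t))\leq2\En(E_0)|t-s|$. By (\ref{unifcont}), the function $t\mapsto\dist(E(t),\B)$ is uniformly continuous on $[0,+\infty)$. Together with (ii), this proves (iii).

For the final statement, take $P_0=P(E_0)$ and recall that $\B$ is closed. It remains to check the barycenter. If $E\in J_\tau F$ has optimal map $\bt$, then
\[ W_2^2(E+a,F)\leq W_2^2(E,F)+2a\cdot\int_E(x-\bt)+V|a|^2\qquad\text{for all }a\in\Rd . \]
Since $\En$ is translation invariant, minimality forces $\int_E(x-\bt)=0$. Hence the scheme preserves the barycenter. This property passes to $L^1$ limits in $\K$, because the second moments are bounded.
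\end{proof}

\begin{remark}[form of the limit]
By Example \ref{stationary}, one cannot expect the limiting balls to have equal radii, and their number can be arbitrarily large.
\end{remark}

\appendix

\section{Regularity of the discrete gradient flow}

In this appendix, we prove Proposition \ref{EL}. The arguments are standard, with one point of care: mass need not be exchanged between the components of a minimizer, so each component has its own Lagrange multiplier.

Fix $F\subset B_\rho(0)$ and $E\in J_\tau F$. The constants below may depend on $E$, $F$, $\tau$, and all other parameters. Their size plays no role in the rest of the paper.

\begin{lemma}[almost minimality]\label{almostmin}
There exists $\Lambda>0$ so that
\[ P(E)\leq P(G)+\Lambda m,\qquad m:=|E\setminus G|+\int_{G\setminus E}(1+|x|^2)\,dx, \]
for every measurable set $G$ with $m\leq V/2$.
\end{lemma}

\begin{proof}
We may assume $P(G)\leq P(E)$. Let $\lambda=(V/|G|)^{1/d}$, so that $\lambda G\in\X$ and $|\lambda-1|\leq Cm$. Then
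\[ P(\lambda G)\leq P(G)+Cm,\qquad M(\lambda G)\leq M(E)+Cm . \]
The density $\varrho=\lambda^d1_G$ has mass $V$. We transport its part $\min\{\varrho,1_E\}$ by the optimal map from $E$ to $F$, and we couple the rest arbitrarily with what remains of $F$. Since $(\varrho-1_E)^+\leq Cm1_E+C1_{G\setminus E}$,
\[ W_2^2(\varrho,1_F)\leq W_2^2(E,F)+\int(|x|+\rho)^2(\varrho-1_E)^+dx\leq W_2^2(E,F)+Cm . \]
The dilation $x\mapsto\lambda x$ pushes $\varrho$ forward to $1_{\lambda G}$, so $W_2(1_{\lambda G},\varrho)\leq Cm$. Therefore $W_2^2(\lambda G,F)\leq W_2^2(E,F)+Cm$. Comparing $E$ with $\lambda G$ in the definition of $J_\tau F$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{EL}]
\emph{Step 1: boundedness.} Let $m(r)=|E\setminus B_r(0)|$. For a.e. $r$,
\[ P(E\cap B_r(0))+P(E\setminus B_r(0))=P(E)-2m'(r). \]
By Lemma \ref{almostmin} with $G=E\cap B_r(0)$ and the isoperimetric inequality, $c\,m^{(d-1)/d}\leq-2m'+\Lambda m$ for a.e. large $r$. Since $m(r)\to0$, the last term can be absorbed. Thus $(m^{1/d})'\leq-c'<0$ as long as $m>0$, and $m$ vanishes for large $r$.

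\emph{Step 2: partial regularity.} Since $E$ is bounded, Lemma \ref{almostmin} shows that it is a $(\Lambda',r_0)$-perimeter minimizer: $P(E)\leq P(G)+\Lambda'|E\triangle G|$ whenever $E\triangle G$ is compactly contained in a ball of radius at most $r_0$. We replace $E$ by its set of points of density one and apply the regularity theory for such minimizers \cite[Theorems 21.8, 21.11, and 28.1]{Maggi}. It states that $E$ is open, that $E$ is a $C^{1,\gamma}$ subgraph near each point of its reduced boundary $\Gamma$, and that $\Gamma$ and $\Sigma=\partial E\setminus\Gamma$ satisfy (ii) and (iii) of Definition \ref{regdef}. Taking first variations in the minimality inequality, $\Gamma$ has distributional mean curvature $H$ with $|H|\leq\Lambda'$.

\emph{Step 3: first variation.} Write $\bt=\grad u$, with $u$ convex and Lipschitz, and define
\[ p_0(x):=\frac1\tau\left(u(x)-\frac{|x|^2}{2}\right)-\frac\kappa2|x|^2,\qquad\text{so that}\qquad\bt-x=\tau(\grad p_0+\kappa x). \]
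Let $\zeta\in C^\infty_c(\Rd\setminus\Sigma;\Rd)$ be divergence free in a neighborhood of $\overline E$, and let $\Phi_s$ be its flow. For small $|s|$, $\Phi_s$ has unit Jacobian on $E$. Hence $\Phi_s(E)\in\X$ and $W_2^2(\Phi_s(E),F)\leq\int_E|\Phi_s-\bt|^2$, with equality at $s=0$. It follows that
\[ s\mapsto\En(\Phi_s(E))+\frac{1}{2\tau}\int_E|\Phi_s-\bt|^2 \]
has a local minimum at $s=0$. Differentiating gives $\sigma\int_\Gamma H\,\zeta\cdot\nu=\int_E\grad p_0\cdot\zeta$, that is,
\begin{align}\label{firstvar}
\int_\Gamma(\sigma H-p_0)\,\zeta\cdot\nu=0 .
\end{align}

\emph{Step 4: Lagrange multipliers.} Each $x\in\Gamma$ has a connected open neighborhood $O_x$, disjoint from $\Sigma$, in which $E$ is a connected subgraph. In particular, $x$ lies on the boundary of exactly one component of $E$. Fix a component $U$ and let $\Gamma_U=\Gamma\cap\partial U$. This set is nonempty, since $\Hd(\partial U)>0$. The open set $O=U\cup\bigcup_{x\in\Gamma_U}O_x$ is connected, and $O\cap\overline E=U\cup\Gamma_U$.

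By (\ref{firstvar}) and de Rham's theorem, the vector measure $(\sigma H-p_0)\nu\,\Hd|_{\Gamma_U}$ is the gradient of some $\pi\in BV_{\rm loc}(O)$. The function $\pi$ is locally constant away from $\Gamma_U$, and we normalize it to vanish on $U$. Let $g\in C^\infty_c(O\setminus\overline E)$ have zero mean. Since $O$ is connected, $g=\dv\zeta$ for some $\zeta\in C^\infty_c(O;\Rd)$. This field is admissible in (\ref{firstvar}), so $\int\pi g=0$. Thus $\pi$ equals a single constant $\lambda_U$ on $O\setminus\overline E$, which means that
\[ \sigma H=p_0+\lambda_U\qquad\text{on }\Gamma_U . \]

Define $p:=p_0+\lambda_U$ on $U\cup\Gamma_U$, for each component $U$. Since $|\lambda_U|\leq\sigma\Lambda'+\max_{\overline E}|p_0|$, the function $p$ is bounded, and it has the other stated properties by construction. Finally, $\Gamma$ is locally a $C^{1,\gamma}$ graph with Lipschitz mean curvature, so it is $C^{2,\alpha}$ by the Schauder theory \cite{GT}. Therefore $E$ is a regular drop.
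\end{proof}

\end{document}
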